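\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\var}{var}
\newcommand{\Rio}{\mathcal{R}_{\mathrm{io}}}
\newcommand{\hRio}{\widehat{\mathcal{R}}_{\mathrm{io}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The optimal condition for self-returning points]{On the optimal Borel--Cantelli condition for self-returning points}
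\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-increasing sequences $(r_n)$ such that, for every exponentially mixing interval map, almost every point satisfies $|T^nx-x|<r_n$ infinitely often. They are exactly those with $\limsup_N\sum_{\log N\le n\le N}r_n>0$. Sufficiency improves a theorem of Kirsebom, Kunde and Persson, and holds under weaker mixing and with no regularity of the measure. Necessity is shown with continuous maps preserving Lebesgue measure. In particular, divergence of $\sum r_n$ is not enough, which disproves a conjectured zero--one law. For maps that are piecewise monotone, or H\"older continuous with a Frostman measure, we show that divergence is enough and count the returns with an error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\colon[0,1]\to[0,1]$ be a Borel map which preserves a non-atomic probability measure $\mu$. Given radii $r_n$, we are interested in the set of self-returning points
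\[
\Rio(r_n)=\{\,x: T^nx\in B(x,r_n)\text{ for infinitely many }n\,\}.
\]
One may prescribe the measure $M_n\in[0,1]$ of the targets instead of their radius. If $r_n(x)$ is the least radius with $\mu(B(x,r_n(x)))=M_n$, this gives
\[
\hRio(M_n)=\{\,x: T^nx\in B(x,r_n(x))\text{ for infinitely many }n\,\}.
\]
For targets with fixed centres, summable decay of correlations for $L^1$ against $BV$ implies that almost every orbit hits the targets infinitely often as soon as their measures have a divergent sum \cite{Kim}. This paper is about how much of that remains true for $\Rio$ and $\hRio$.

\subsection{Known results about $\Rio$ and $\hRio$}

Boshernitzan \cite{Bos} proved, with no mixing assumption, that $\liminf n|T^nx-x|<\infty$ almost everywhere. Our starting point is the following result of Kirsebom, Kunde and Persson \cite[Theorems A and B]{KKP}. Suppose that correlations decay exponentially for $L^1$ against $BV$, that $\mu(B(x,r))\le cr^s$ for some $c,s>0$, and that
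\begin{equation}\label{eq:KKP}
\limsup_{N\to\infty}\sum_{c'\log N\le n\le N}M_n=\infty\qquad\text{for all }c'>0.
\end{equation}
Then $\mu(\hRio(M_n))=1$. If $\mu$ has a density that is bounded away from zero and lies in $L^q$ for some $q>1$, the same holds for $\Rio$. The authors suggest that in this case \eqref{eq:KKP} can be relaxed to divergence of the series. Zheng \cite{Zheng} extended their theorem to twisted recurrence, still under \eqref{eq:KKP}.

Divergence is known to suffice when the map has more structure. This was shown for self-similar, conformal and piecewise expanding systems in \cite{CWW,BF,HLSW,KZ,HeLiao}. For non-uniform measures, Allen, Baker and B\'ar\'any \cite{ABB} showed that the averaged series $\sum_n\int\mu(B(x,r_n))\dd\mu$ does not decide the measure of $\Rio$.

Asymptotics for the number of returns have been obtained by Persson \cite{Per}, for regular sequences with $M_n\ge(\log n)^{4+\varepsilon}/n$; by Levesley, Li, Simmons and Velani \cite{LLSV}, for piecewise linear maps; by He \cite{He}, for measures with an $L^q$ density under geometric conditions on the branches; and by Persson and Rodriguez Sponheimer \cite{PRS}, under multiple mixing and a short return time assumption. Huang, Li and Velani \cite{HLV} treated Gibbs measures on self-conformal sets, where the main term depends on $x$. They also proposed, as Claim 0-1 and Claim T, that the zero--one law and the counting asymptotics hold for every exponentially mixing system with an Ahlfors regular measure. See \cite{Survey} for a survey.

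\subsection{Outline of the paper}

Theorem~\ref{thm:A} replaces \eqref{eq:KKP} by
\begin{equation}\label{eq:W}
\limsup_{N\to\infty}\sum_{\log N\le n\le N}M_n>0,
\end{equation}
removes the assumptions on the measure and weakens the mixing assumption. Theorem~\ref{thm:B} shows that \eqref{eq:W} is necessary for non-increasing sequences. Thus the dichotomy suggested in \cite{KKP} and both claims of \cite{HLV} are false. Theorem~\ref{thm:C} shows that for interval maps they become true under a very weak regularity assumption on $T$.

\section{Main results}

\subsection*{On the measure of $\Rio$ and $\hRio$ for mixing interval maps}

\begin{defn}
Let $s\in\{1,\infty\}$. Correlations \emph{decay as $p$ for $L^s$ against $BV$} if
\[
\Bigl|\int f\circ T^n\,g\dd\mu-\int f\dd\mu\int g\dd\mu\Bigr|\le p(n)\,\|f\|_{L^s(\mu)}\,(\var g+\sup|g|)
\]
for all $n$, $f$ and $g$. The system is \emph{rapidly mixing} if this holds with $s=\infty$ and $p(n)=C\exp(-n^\theta)$ for some $C\ge1$ and $\theta\in(0,1)$.
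\end{defn}

Exponential decay for $L^1$ against $BV$ implies rapid mixing. So does exponential decay for $L^\infty$ against H\"older functions when $\mu(B(x,r))\le cr^s$, as one sees by smoothing indicator functions of intervals.

We allow targets $B_n(x)=B(x,r_n(x))$, where each $r_n\colon[0,1]\to[0,\infty)$ is any $1$-Lipschitz function. This includes constant radii. It also includes the radii in the definition of $\hRio$, because $B(x,r)\subset B(y,r+|x-y|)$.

\begin{maintheorem}\label{thm:A}
Let $([0,1],T,\mu)$ be rapidly mixing. For $\mu$-almost every $x$ the following hold.
\begin{enumerate}
\item If $\sum_n\mu(B_n(x))<\infty$, then $T^nx\in B_n(x)$ for only finitely many $n$.
\item If $\limsup_{N}\sum_{\log N\le n\le N}\mu(B_n(x))>0$, then $T^nx\in B_n(x)$ for infinitely many $n$.
\end{enumerate}
In particular, if a sequence $(M_n)$ in $[0,1]$ satisfies \eqref{eq:W}, then
\[
\mu(\hRio(M_n))=\mu(\Rio(M_n))=1.
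\]
\end{maintheorem}

\subsection*{Optimality of the condition}

\begin{maintheorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $(r_n)$ be positive and non-increasing, with $\sum_{\log N\le n\le N}r_n\to0$. There is a continuous map $T\colon[0,1]\to[0,1]$ preserving Lebesgue measure, whose correlations decay as $Ce^{-n}$ for $L^1$ against $BV$, such that
\begin{equation}\label{eq:escape}
\lim_{n\to\infty}\frac{|T^nx-x|}{r_n}=\infty\qquad\text{for almost every }x.
\end{equation}
\item Let $p$ be any positive non-increasing function. There are a positive non-increasing sequence with $\sum r_n=\infty$ and a continuous map preserving Lebesgue measure, whose correlations decay as $Cp$ for $L^1$ against $BV$, such that \eqref{eq:escape} holds.
\end{enumerate}
\end{maintheorem}

The maps in part (1) satisfy all assumptions made on the system in \cite[Theorems A and B]{KKP}. For them, \eqref{eq:escape} implies that $\Rio(r_n)$ and $\hRio(r_n)$ are null. We therefore obtain a characterisation.

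\begin{cor}\label{cor:iff}
Let $(M_n)$ be a non-increasing sequence in $(0,1]$. Then $\Rio(M_n)$ has full measure for every system with exponential decay of correlations for $L^1$ against $BV$ if and only if \eqref{eq:W} holds. The same is true of $\hRio(M_n)$.
\end{cor}

\begin{remark}
Define $\Lambda(t)=1$ on $[1,e]$ and $\Lambda(t)=(\log t)\Lambda(\log t)$ for $t>e$. Thus $\Lambda(t)$ is the product of all iterated logarithms of $t$ which exceed $1$. The function $\lambda(t)=\int_1^t\frac{\mathrm{d}s}{s\Lambda(s)}$ satisfies $\lambda(e^t)=\lambda(t)+1$. Hence $M_n=1/(n\Lambda(n))$ satisfies \eqref{eq:W} but not \eqref{eq:KKP}. Applying Theorem~\ref{thm:A} to small multiples of this sequence gives
\[
\liminf_{n\to\infty}n\Lambda(n)\,|T^nx-x|=0\quad\text{almost everywhere}
\]
for every rapidly mixing system. By Theorem~\ref{thm:B}, the factor $n\Lambda(n)$ cannot be multiplied by any increasing unbounded function. The sequence $r_n=1/(n\Lambda(n)(1+\lambda(n)))$ has a divergent sum, and Theorem~\ref{thm:B}(1) applies to it.
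\end{remark}

\begin{remark}
Monotonicity is used in Theorem~\ref{thm:B}(1) only to obtain $r_n\le1/n$ for large $n$. We do not have a characterisation for arbitrary irregular sequences.
\end{remark}

\subsection*{A dichotomy and a counting result for tame maps}

Write $\exp_K$ for the $K$-fold iterate of the exponential function.

\begin{defn}
The system is \emph{tame} if there is an integer $K\ge1$ such that, for every $n\ge1$ and every interval $I$, some union $V$ of at most $\exp_K(n)$ intervals satisfies $\mu(V\triangle T^{-n}I)\le e^{-n}$.
\end{defn}

\begin{prop}\label{prop:tame}
The system is tame in each of the following cases.
\begin{enumerate}
\item Up to a null set, $[0,1]$ is a finite or countable disjoint union of intervals $Z_l$ on which $T$ is monotone, and $-\sum_l\mu(Z_l)\log\mu(Z_l)<\infty$.
\item $T$ is H\"older continuous and $\mu(B(x,r))\le cr^s$ for some $c,s>0$.
\end{enumerate}
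\end{prop}

\begin{maintheorem}\label{thm:C}
Let $([0,1],T,\mu)$ be rapidly mixing and tame, and put $\Psi_N(x)=2+\sum_{n\le N}\mu(B_n(x))$. For every $\varepsilon>0$ and $\mu$-almost every $x$,
\[
\#\{\,n\le N:T^nx\in B_n(x)\,\}=\Psi_N(x)+O\bigl(\Psi_N(x)^{1/2}(\log\Psi_N(x))^{3/2+\varepsilon}\bigr),
\]
with a constant depending on $x$ and $\varepsilon$. In particular, $\mu(\hRio(M_n))$ is $0$ or $1$ according as $\sum M_n$ converges or diverges, and up to a null set
\[
\Rio(r_n)=\Bigl\{\,x:\sum_n\mu(B(x,r_n))=\infty\,\Bigr\}.
\]
\end{maintheorem}

\begin{remark}
Theorem~\ref{thm:C} needs no expansion, no distortion bounds, no short return time assumption and no condition on the size of the targets. If $\mu$ has a density $h$, then $\mu(B(x,r))/2r\to h(x)\in(0,\infty)$ for $\mu$-almost every $x$. So $\Rio(r_n)$ is null or conull according as $\sum r_n$ converges or diverges. If the sum diverges and $r_n\to0$, the number of returns is asymptotic to $2h(x)\sum_{n\le N}r_n$. This applies for instance to Collet--Eckmann quadratic maps with a mixing absolutely continuous invariant measure. These have an $L^q$ density and exponential decay of correlations \cite{KN,Young}.
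\end{remark}

\subsection{Intuition and motivation for the main results}

The event $T^nx\in B_n(x)$ involves $x$ only up to a precision that is polynomial in $n$. Mixing therefore makes returns at times between $t$ and roughly $e^t$ nearly independent. So a block of times of this size, with total mass bounded below, produces a return with probability bounded below. This is Theorem~\ref{thm:A}.

To compare blocks that are far apart, one has to know that the return sets of the earlier block are not too complicated. Tameness provides this and leads to Theorem~\ref{thm:C}. Mixing alone does not provide it.

In Theorem~\ref{thm:B} the digits of a point are chosen with the help of a hidden coin that rarely shows heads. On tails the point is steered away from its own future orbit, and on heads towards it. The two effects cancel exactly, so mixing is not affected. The same coin can be reused for arbitrarily many blocks, and all returns in those blocks then occur on one event of small probability.

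\subsection{Structure of the paper}

Section~\ref{sec:decay} contains the estimates which follow from rapid mixing. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The last of these also contains the proof of Proposition~\ref{prop:tame}.

\section{Consequences of correlation decay}\label{sec:decay}

Let $F(y)=\mu((-\infty,y])$. This function is continuous and maps $\mu$ to Lebesgue measure on $[0,1]$. The first lemma is standard and involves no dynamics.

\begin{lemma}\label{lem:density}
For $\mu$-almost every $x$ there is $K(x)\ge1$ such that $|y-x|\le K(x)|F(y)-F(x)|$ for all $y\in[0,1]$. Consequently $\mu(B(x,r))\ge r/K(x)$ for $0\le r\le1$.
\end{lemma}

\begin{proof}
The function $G(u)=\min\{x\in[0,1]:F(x)=u\}$ is monotone and maps Lebesgue measure to $\mu$. It is differentiable at almost every $u\in(0,1)$. For such $u$ there is $K\ge1/(1-u)$ with $|G(v)-G(u)|\le K|v-u|$ for all $v$. Let $x=G(u)$ and $v=F(y)$. If $y<x$, use $G(v)\le y$. If $y>x$ and $v<1$, use $y\le G(v')$ for all $v'>v$. If $v=1$, use $K(1-u)\ge1$.
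\end{proof}

For the rest of this section the system is rapidly mixing. With $q(n)=3C\exp(-n^\theta)$ we have
\begin{equation}\label{eq:mix}
\Bigl|\int_If\circ T^n\dd\mu-\mu(I)\int f\dd\mu\Bigr|\le q(n)
\end{equation}
for every interval $I$ and every $f$ with $|f|\le1$.

\subsection{Short returns}

The error in \eqref{eq:mix} is too large when $n$ is small compared with the scale of the intervals. Near a typical point this causes no harm. The use of a maximal function for short returns goes back to Collet \cite{Collet}.

\begin{lemma}\label{lem:short}
There is a measurable function $D$, finite almost everywhere, such that for all $x$, all $l\ge1$ and all intervals $I,I'$ containing $x$,
\[
\mu(I\cap T^{-l}I')\le\mu(I)\mu(I')+D(x)\,l^{-2}\bigl(\mu(I)+\mu(I')\bigr).
\]
\end{lemma}

\begin{proof}
Let $S_l=\{y:|F(T^ly)-F(y)|\le l^{-4}\}$. Divide $[0,1]$ into $l^4$ intervals of measure $l^{-4}$. If $y\in S_l$ lies in one of them, then $T^ly$ lies in a corresponding interval of measure at most $3l^{-4}$. By \eqref{eq:mix}, $\mu(S_l)\le3l^{-4}+l^4q(l)$. Hence $g=\sum_ll^2\one_{S_l}$ is integrable. The uncentred maximal operator of any finite measure on the line is of weak type $(1,1)$, so
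\[
g^*(x)=\sup_{I\ni x}\frac1{\mu(I)}\int_Ig\dd\mu
\]
is finite almost everywhere. Put $D=g^*+\sup_ll^6q(l)$.

If $\mu(I)+\mu(I')\le l^{-4}$, then $I\cap T^{-l}I'\subset I\cap S_l$, and the latter set has measure at most $l^{-2}g^*(x)\mu(I)$. Otherwise $q(l)\le l^4q(l)(\mu(I)+\mu(I'))$, and the claim follows from \eqref{eq:mix}.
\end{proof}

\subsection{Blocks of times}

Let $t_{i+1}=\lceil\exp(t_i^{\theta/2})\rceil$, with the integer $t_0$ so large that
\begin{equation}\label{eq:tower}
t_{i+1}\ge2t_i\quad\text{and}\quad t_{i+2}\ge\exp(t_i)\qquad\text{for all }i\ge0.
\end{equation}
Let $\Delta_i=\{n:t_i\le n<t_{i+1}\}$. We disregard the finitely many $n<t_0$. Call a sequence $(\varepsilon_i)$ \emph{negligible} if $\sum_it_{i+1}^c\varepsilon_i<\infty$ for every $c$. The sequences $q(t_i)$ and $e^{-t_i}$ are negligible.

We now make the targets piecewise constant in $x$. Since $r_n$ is $1$-Lipschitz, the functions $\alpha_n(x)=F(x-r_n(x))$ and $\beta_n(x)=F(x+r_n(x))$ are non-decreasing. Moreover $\mu(B_n(x))=\beta_n(x)-\alpha_n(x)$.

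Let $\cQ_i$ be the common refinement of the partition into dyadic intervals of length $2^{-i}$ and the partitions into level sets of $\lfloor n^2(\alpha_n+\beta_n)\rfloor$, for $n<t_{i+1}$. The atoms of $\cQ_i$ are intervals, there are at most $t_{i+1}^3$ of them, and $\cQ_{i+1}$ refines $\cQ_i$. For $n\in\Delta_i$ and $x\in P\in\cQ_i$, put
\[
J_n(x)=\{\,y\in[0,1]:\inf\nolimits_P\alpha_n\le F(y)\le\sup\nolimits_P\beta_n\,\},\qquad m_n(x)=\mu(J_n(x)).
\]
The interval $J_n(x)$ depends only on $P$, and it contains both $P$ and $B_n(x)$. Let
\[
E_n=\{x:T^nx\in J_n(x)\},\qquad\xi_n=\one_{E_n}-m_n,\qquad\Phi_n=\sum_{t_0\le k\le n}m_k.
\]

\begin{lemma}\label{lem:discrete}
We have $0\le m_n(x)-\mu(B_n(x))\le n^{-2}$. For almost every $x$, $T^nx\in J_n(x)\setminus B_n(x)$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Let $n\in\Delta_i$ and $P\in\cQ_i$. The oscillations of $\alpha_n$ and $\beta_n$ on $P$ add up to at most $n^{-2}$. For $x\in P$, the set $J_n(x)\setminus B_n(x)$ is contained in
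\[
F^{-1}\bigl([\inf\nolimits_P\alpha_n,\sup\nolimits_P\alpha_n]\cup[\inf\nolimits_P\beta_n,\sup\nolimits_P\beta_n]\bigr).
\]
This set depends only on $P$ and has measure at most $n^{-2}$, which gives the first claim. By \eqref{eq:mix}, the event in the second claim has measure at most $n^{-2}+t_{i+1}^3q(t_i)$. This is summable over $n$.
\end{proof}

It is therefore enough to prove Theorems~\ref{thm:A} and \ref{thm:C} with $J_n(x)$ in place of $B_n(x)$.

\begin{lemma}\label{lem:block}
Let $P\in\cQ_i$.
\begin{enumerate}
\item If $I\subset P$ is an interval and $n\in\Delta_i$, then $|\int_I\xi_n\dd\mu|\le q(t_i)$.
\item Suppose that $P$ contains a point with $D\le H$, and put $C_H=1+8H$. Then for every $A\subset\Delta_i$,
\[
\int_P\Bigl(\sum_{n\in A}\xi_n\Bigr)^2\dd\mu\le C_H\int_P\sum_{n\in A}m_n\dd\mu+t_{i+1}^2q(t_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J_n$ and $m_n$ for the values on $P$, and let $\varphi_n=\one_{J_n}-m_n$. On $P$ we have $\xi_n=\varphi_n\circ T^n$, so (1) follows from \eqref{eq:mix}.

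For $k\le n$ in $A$, apply \eqref{eq:mix} at time $k$ to $f=\varphi_k\cdot\varphi_n\circ T^{n-k}$. This gives
\[
\int_P\xi_k\xi_n\dd\mu\le\mu(P)\bigl(\mu(J_k\cap T^{-(n-k)}J_n)-m_km_n\bigr)+q(t_i).
\]
The bracket is at most $m_n$ if $k=n$. If $k<n$, it is at most $H(n-k)^{-2}(m_k+m_n)$ by Lemma~\ref{lem:short}, because $J_k$ and $J_n$ both contain $P$. Summing over all pairs proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The convergence part}

For $n\in\Delta_i$, the set $\{\Phi_n<L\}$ is a union of atoms of $\cQ_i$. Also $\sum_nm_n\one_{\{\Phi_n<L\}}\le L$ everywhere. Lemma~\ref{lem:block}(1) therefore gives
\begin{equation}\label{eq:conv}
\sum_n\mu\bigl(E_n\cap\{\Phi_n<L\}\bigr)\le L+\sum_it_{i+1}^4q(t_i)<\infty.
\end{equation}
By the Borel--Cantelli lemma, almost every $x$ with $\sup_n\Phi_n(x)<L$ lies in only finitely many $E_n$. Letting $L\to\infty$ proves (1).

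\subsection{The divergence part}

Put $\sigma_i=\sum_{n\in\Delta_i}m_n$, which is constant on the atoms of $\cQ_i$. By \eqref{eq:tower}, the interval $[\log N,N]$ meets at most three blocks. So the hypothesis of (2) implies $\limsup_i\sigma_i(x)>0$.

Suppose that (2) fails on a set of positive measure. Then there are $\delta,H,n_0>0$ and a compact set $\Gamma$ with $\mu(\Gamma)>0$ such that every $x\in\Gamma$ satisfies
\[
D(x)\le H,\qquad\sigma_i(x)\ge\delta\text{ for infinitely many }i,\qquad x\notin E_n\text{ for }n\ge n_0.
\]
Fix $i_0$ with $t_{i_0}\ge n_0$. For $x\in\Gamma$, take the first $i\ge i_0$ with $\sigma_i(x)\ge\delta$, and select the atom of $\cQ_i$ containing $x$. Since the partitions are nested, distinct selected atoms are disjoint. They cover $\Gamma$ and lie in its closed $2^{-i_0}$-neighbourhood $\Gamma_{i_0}$.

Let $P\in\cQ_i$ be selected. Let $\sigma\ge\delta$ be the value of $\sigma_i$ on $P$, and put $S=\sum_{n\in\Delta_i}\xi_n$. On $P\cap\Gamma$ we have $S=-\sigma$. By Lemma~\ref{lem:block},
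\begin{align*}
(C_H+\sigma)^2\mu(P\cap\Gamma)&\le\int_P(C_H-S)^2\dd\mu\\
&\le C_H(C_H+\sigma)\mu(P)+(2C_H+1)t_{i+1}^2q(t_i).
\end{align*}
Divide by $(C_H+\sigma)^2$ and sum over the selected atoms. We obtain
\[
\mu(\Gamma)\le\frac{C_H}{C_H+\delta}\,\mu(\Gamma_{i_0})+3\sum_{i\ge i_0}t_{i+1}^5q(t_i).
\]
As $i_0\to\infty$, $\mu(\Gamma_{i_0})\to\mu(\Gamma)$ and the sum tends to zero. This contradicts $\mu(\Gamma)>0$ and proves (2).

The statement about $\hRio(M_n)$ is a special case of (2). The statement about $\Rio(M_n)$ follows from (2) and Lemma~\ref{lem:density}. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Both parts follow from one construction.

\begin{prop}\label{prop:main}
Let $N_0\ge100$ and $N_i\ge\exp(N_{i-1}^4)$ be integers. Put $R_i=N_i^4$ and $A_i=\{n:N_{i-1}^{10}<n\le N_i\}$. Let $(r_n)$ be positive, with $r_n\le1/n$ for $n>N_0$, and suppose that
\[
\sigma_i:=\sum_{n\in A_i}r_n\to0\qquad\text{and}\qquad\sum_i\ \sum_{N_i<n\le N_i^{10}}r_n<\infty.
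\]
Then there is a continuous map $T$ preserving Lebesgue measure which satisfies \eqref{eq:escape}. For all large $i$ and $R_{i-1}\le n<R_i$, its correlations for $L^1$ against $BV$ at time $n$ satisfy the bound with $p(n)=2N_{i+1}^{-2}\le e^{-n}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) We have $s(y):=\sum_{y<n\le e^y}r_n\to0$ as $y\to\infty$, and monotonicity gives $nr_n\to0$. Choose $N_0\ge100$ so that $r_n\le1/n$ for $n>N_0$ and $s(y)\le1$ for $y\ge N_0$.

Given $N_{i-1}$, let $a=\lceil\exp(N_{i-1}^4)\rceil$. Since $2^i\le N_{i-1}$, the disjoint intervals
\[
(a^{10^l},a^{10^{l+1}}],\qquad0\le l<2^i,
\]
lie in $(a,e^a]$. The sum of $r_n$ over one of them is thus at most $2^{-i}$. Let $N_i$ be its left endpoint. Then $N_i\le\exp\exp(N_{i-1}^{10})$, so $\sigma_i\le s(N_{i-1}^{10})+s(\exp N_{i-1}^{10})\to0$. Proposition~\ref{prop:main} applies.

(2) Choose $N_0=100$ and $N_i\ge\exp(N_{i-1}^4)$ with $N_i^{-2}\le p(R_{i-1})$. Let $r_n=1$ for $n\le N_0$, and $r_n=1/(iN_i)$ for $N_{i-1}<n\le N_i$. Then $\sum r_n=\infty$, $\sigma_i\le1/i$, and the sum over $(N_i,N_i^{10}]$ is at most $N_i^{10}/N_{i+1}$. Proposition~\ref{prop:main} applies, and $2N_{i+1}^{-2}\le2p(n)$ for $n<R_i$.

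In both parts, the finitely many remaining $n$ are absorbed in the constant $C$.
\end{proof}

The rest of this section proves the proposition. We define a continuous map $T_0$ and a stationary random orbit $X(0),X(1),\dots$ of $T_0$. At the end we change coordinates so that the law of $X(0)$ becomes Lebesgue measure.

\subsection{The map}

After discarding finitely many $N_i$ and relabelling, we can choose integers $k(i)\to\infty$ with $k(0)=0$, $k(1)=1$, $k(i)-k(i-1)\in\{0,1\}$ and
\begin{equation}\label{eq:stage}
3^k(2k\sigma_i+3/N_i)\le2^{-k-1}\qquad\text{for }i\ge1\text{ and }k=k(i).
\end{equation}
This is possible because $\sigma_i\to0$. We call $i$ a \emph{level} and $k(i)$ its \emph{stage}.

Let $Q_i$ be the power of $3$ in $[N_i^2,3N_i^2)$. We divide the positions of a ternary expansion into consecutive groups, one for each level $i\ge0$. Level $i$ consists of $\log_3Q_i$ \emph{free} positions. If $i$ is the first level of a stage $k\ge1$, these are preceded by one \emph{reserved} position $c_k$. Let $L_i$ be the last position of level $i$. By induction,
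\begin{equation}\label{eq:L}
3^{L_i}=3^{k(i)}Q_0\cdots Q_i\le N_i^3.
\end{equation}
Note that the positions $1,\dots,k+1$ belong to stages less than $k$, for every $k\ge1$. In particular $c_k>k+1$.

For $x=\sum_lx_l3^{-l}$, let $e_k$ be the sum of the free digits of $x$ before position $c_k$. Define
\begin{equation}\label{eq:peano}
T_0x=\sum_ky_k3^{-k},\qquad y_k=\begin{cases}x_{c_k}&\text{if $e_k$ is even,}\\2-x_{c_k}&\text{if $e_k$ is odd.}\end{cases}
\end{equation}
The reflection is the device used for Peano's curve \cite{Peano}, and it makes $T_0$ well defined and continuous. Indeed, \eqref{eq:peano} is continuous on sequences of digits, so we need only compare the two expansions $w\,a\,222\ldots$ and $w\,(a+1)\,000\ldots$ of one number.

If the position of $a$ is free, then at every later reserved position both the digit and the parity differ, so the images coincide. If it is reserved, then the parities from there on are constant and agree for the two expansions. The images are then either $w'\,a\,222\ldots$ and $w'\,(a+1)\,000\ldots$, or $w'\,(2-a)\,000\ldots$ and $w'\,(1-a)\,222\ldots$. In both cases they are the same number.

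\subsection{The random orbit}

For each time $t\ge0$ take the following random \emph{inputs}, all independent:
\begin{itemize}
\item variables $U_i(t)$, $i\ge0$, uniform on $[0,1]$;
\item \emph{markers} $\eta_i(t)\in\{0,1\}$, $i\ge1$, equal to $1$ with probability $N_i^{-2}$;
\item \emph{coins} $g_{k,0}(t),g_{k,1}(t)\in\{0,1\}$, $k\ge1$, equal to $1$ with probability $2^{-k}$.
\end{itemize}
Level $i\ge1$ uses the coin $g^i(t)=g_{k(i),\,i\bmod2}(t)$, and we put $\gamma_i=2^{-k(i)}$. Thus consecutive levels use different coins, but a whole stage uses only two.

For a set $W\subset\Z/Q_i\Z$ of density $w=|W|/Q_i$, define probability distributions $\rho(W,0)$ and $\rho(W,1)$ on $\Z/Q_i\Z$ as follows. If $w>\gamma_i$, both are uniform. If $w\le\gamma_i$, then $\rho(W,0)$ is uniform on the complement of $W$, while $\rho(W,1)$ spreads mass $w/\gamma_i$ uniformly on $W$ and the remaining mass uniformly on the complement. This rule commutes with translations, and
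\begin{equation}\label{eq:average}
\gamma_i\,\rho(W,1)+(1-\gamma_i)\,\rho(W,0)\quad\text{is the uniform distribution.}
\end{equation}

We define the digits of all the points $X(t)$ simultaneously, level by level. The free digits of level $i$ are read as an integer $d_i(t)\in\{0,\dots,Q_i-1\}$, which we also regard as a residue modulo $Q_i$. Put $d_0(t)=\lfloor Q_0U_0(t)\rfloor$.

Let $i\ge1$ and $k=k(i)$. If level $i$ contains the reserved position $c_k$, choose that digit of $X(t)$ so that $y_k$ in \eqref{eq:peano} equals the $k$-th digit of $X(t+1)$. The latter has already been defined. Let $\pi_i(t)$ be the word formed by all digits of $X(t)$ before the free positions of level $i$. Put
\[
\nu_i(t)=\min\{s\ge0:\eta_i(t+s)=1\},\qquad h_j=\lceil kr_j3^{L_i}\rceil\quad(j\in A_i).
\]
If $\nu_i(t)>N_i^3$, let $W_i(t)=\emptyset$. Otherwise let $W_i(t)$ be the union of the arcs
\[
\{d_i(t+j)-h_j,\dots,d_i(t+j)+h_j\}\subset\Z/Q_i\Z
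\]
over those $j\in A_i$ with $j\le\nu_i(t)$ and $\pi_i(t+j)=\pi_i(t)$. Finally, use $U_i(t)$ to draw $d_i(t)$ from $\rho(W_i(t),g^i(t))$, by a fixed rule. This is a valid recursion on $\nu_i(t)$, since $\nu_i(t+j)=\nu_i(t)-j$ for the $j$ involved.

The process $X(t)$ is stationary and $T_0X(t)=X(t+1)$. So the law $\mu_0$ of $X(0)$ is $T_0$-invariant.

By induction, the digits of $X(t)$ of levels at most $i$ depend only on inputs at times in $[t,t+2N_i^3]$. Among those inputs, they depend only on $U_l$ and $\eta_l$ with $l\le i$, and on coins of stages at most $k(i)$. In particular,
\begin{equation}\label{eq:range}
\pi_i(t)\text{ depends only on inputs at times in }[t,t+R_{i-1}).
\end{equation}
Let $\cF_n$ be the $\sigma$-algebra generated by the inputs at times $t\ge n$. Let $\cA_i$ be generated by all the coins and by all $U_l(t)$ and $\eta_l(t)$ with $l\le i$.

\begin{lemma}\label{lem:sym}
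For $i\ge1$, $d_i(0)$ is uniform and independent of $\cA_{i-1}$. Hence $d_0(0),d_1(0),\dots$ are independent and uniform.
\end{lemma}

\begin{proof}
Condition on $\cA_{i-1}$ and on the markers of level $i$. This fixes all words $\pi_i(t)$, all coins and $\nu=\nu_i(0)$. If $\nu>N_i^3$, then $d_i(0)$ is uniform. Otherwise $d_i(\nu),d_i(\nu-1),\dots,d_i(0)$ are drawn in this order, the first uniformly, by rules that commute with adding the same residue to all of them. Their joint law is invariant under such additions, so $d_i(0)$ is uniform.
\end{proof}

\begin{lemma}\label{lem:support}
The measure $\mu_0$ is non-atomic and has full support.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym}, every word of length $L_i$ begins $X(0)$ with probability at most $1/Q_i$. So there are no atoms.

Let $w^0$ be a word of length $L_i$. By \eqref{eq:peano} it prescribes a strictly shorter word $w^1$ for its image, which prescribes $w^2$, and so on until the empty word is reached. With positive probability, $\eta_l(t)=1$ for all $1\le l\le i$ and $t\le L_i$. On this event the corresponding $d_l(t)$ are independent and uniform. So with positive probability the free digits of $X(t)$ agree with those of $w^t$ for every $t$. By backward induction on $t$, each $X(t)$ then begins with $w^t$.
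\end{proof}

\subsection{Decay of correlations}

\begin{lemma}\label{lem:indep}
For $i\ge1$, the first $L_{i+1}$ digits of $X(0)$ are independent of $\cF_{R_{i-1}}$.
\end{lemma}

\begin{proof}
Let $k=k(i)$. Let $Y$ consist of $d_0(0),\dots,d_{i-1}(0)$ together with the first $k+1$ digits of $X(1)$. Since $k(i+1)\le k+1$, the word $\pi_i(0)$ is a function of $Y$, and $\pi_{i+1}(0)$ is a function of $(Y,d_i(0))$. The first $L_{i+1}$ digits of $X(0)$ are a function of $(Y,d_i(0),d_{i+1}(0))$. Let $\cK$ be generated by $\cF_{R_{i-1}}$ and all markers of levels $i$ and $i+1$. We claim that
\begin{equation}\label{eq:six}
Y,\ g^i(0),\ g^{i+1}(0),\ U_i(0),\ U_{i+1}(0),\ \cK\quad\text{are mutually independent.}
\end{equation}

The triple $(Y,g^i(0),g^{i+1}(0))$ depends only on inputs at times before $R_{i-1}$ which are coins or have level less than $i$. So this triple, $U_i(0)$, $U_{i+1}(0)$ and $\cK$ depend on disjoint sets of inputs. It remains to show that $Y$ is independent of the pair $(g^i(0),g^{i+1}(0))$.

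Let $l_0$ be the last level of stage $k-1$, and write
\[
Y=(Y',d_{l_0+1}(0),\dots,d_{i-1}(0)).
\]
The first $k+1$ positions belong to levels at most $l_0$. So $Y'$ involves no coin of stage $k$ or higher, and it is independent of the pair. Both $Y'$ and the pair are $\cA_{l_0}$-measurable. By Lemma~\ref{lem:sym}, the remaining entries of $Y$ are jointly independent of $\cA_{l_0}$. This proves \eqref{eq:six}.

All times in $A_i$ and $A_{i+1}$ exceed $R_{i-1}$. Hence $W_i(0)$ is determined by $(Y,\cK)$. By \eqref{eq:six} and \eqref{eq:average}, $d_i(0)$ is uniform given $(Y,\cK)$.

Next, $d_i(0)$ is a function of $(Y,\cK,g^i(0),U_i(0))$. So $(g^{i+1}(0),U_{i+1}(0))$ is independent of $(Y,\cK,d_i(0))$, and the latter determines $W_{i+1}(0)$. By \eqref{eq:average} again, $d_{i+1}(0)$ is uniform given $(Y,\cK,d_i(0))$. Since $Y$ is independent of $\cK$, so is $(Y,d_i(0),d_{i+1}(0))$.
\end{proof}

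Let $R_{i-1}\le n<R_i$. Then $X(n)$ is $\cF_{R_{i-1}}$-measurable. Up to null sets, every interval $I$ lies between two unions of triadic intervals of generation $L_{i+1}$ which differ by at most two such intervals. Each of these has measure at most $1/Q_{i+1}$. Lemma~\ref{lem:indep} gives
\[
\bigl|\PP(X(0)\in I\mid X(n))-\mu_0(I)\bigr|\le2N_{i+1}^{-2}\quad\text{almost surely.}
\]
Outside a countable set, a function $g$ of bounded variation is a constant plus an integral of indicator functions of intervals against a signed measure of total variation at most $\var g$. Therefore
\begin{equation}\label{eq:decayB}
\Bigl|\int f\circ T_0^n\,g\dd\mu_0-\int f\dd\mu_0\int g\dd\mu_0\Bigr|\le2N_{i+1}^{-2}\,\|f\|_{L^1(\mu_0)}\var g.
\end{equation}

\subsection{Absence of close returns}

\begin{lemma}\label{lem:avoid}
Almost surely, for all large $i$ and all $j\in A_i$, we have $|X(j)-X(0)|\ge k(i)r_j$.
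\end{lemma}

\begin{proof}
Write $k=k(i)\le i$, $N=N_{i-1}$, $h=\max_{j\in A_i}h_j$ and $a_j=(2h_j+1)/Q_i$. For $j\in A_i$ we have $r_j\le N^{-10}$, and \eqref{eq:L} gives $3^{L_i}/Q_i\le3N^3$. Hence
\[
a_j\le(2kr_j3^{L_i}+3)/Q_i\le9kN^{-7}.
\]
We show that, almost surely, the following hold for all large $i$:
\begin{enumerate}
\item[(a)] $g^i(0)=0$;
\item[(b)] $N_i\le\nu_i(0)\le N_i^3$;
\item[(c)] $h\le d_i(0)\le Q_i-1-h$;
\item[(d)] $W_i(0)$ has density at most $\gamma_i$.
\end{enumerate}

Since $\sum_k2\cdot2^{-k}<\infty$, only finitely many of the coins $g_{k,0}(0),g_{k,1}(0)$ equal $1$. This gives (a), however many levels a stage contains. Property (b) fails with probability at most $N_i^{-1}+e^{-N_i}$, and (c) fails with probability at most $2h/Q_i\le9kN^{-7}$. Both bounds are summable in $i$.

For (d), put $Z_v=\sum_{j\in A_i}a_j\one_{\{\pi_i(j)=v\}}$ for each word $v$. The density of $W_i(0)$ is at most $Z_{\pi_i(0)}$. By \eqref{eq:range}, $\pi_i(0)$ is independent of the family $(Z_v)$. By Lemma~\ref{lem:sym} and stationarity, $\PP(\pi_i(j)=v)\le(Q_0\cdots Q_{i-1})^{-1}$. So \eqref{eq:L} and \eqref{eq:stage} give
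\[
\EE Z_v\le3^{k-L_i}\sum_{j\in A_i}(2h_j+1)\le3^k(2k\sigma_i+3/N_i)\le\gamma_i/2.
\]
By \eqref{eq:range}, terms of $Z_v$ whose indices differ by at least $R_{i-1}=N^4$ are independent. Hence
\[
\operatorname{Var}Z_v\le2N^4\cdot\max_ja_j\cdot\EE Z_v\le9k\gamma_iN^{-3}.
\]
Chebyshev's inequality gives $\PP(Z_v>\gamma_i)\le36k2^kN^{-3}$ for every $v$. This is summable in $i$, and (d) follows.

Now assume (a)--(d) and let $j\in A_i$. If $\pi_i(j)\ne\pi_i(0)$, then (c) gives $|X(j)-X(0)|\ge h3^{-L_i}\ge kr_j$. If $\pi_i(j)=\pi_i(0)$, then by (b) the arc around $d_i(j)$ is part of $W_i(0)$. By (a) and (d), $d_i(0)\notin W_i(0)$. Thus $|d_i(j)-d_i(0)|\ge h_j+1$, and $|X(j)-X(0)|\ge h_j3^{-L_i}\ge kr_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:support}, the distribution function $F$ of $\mu_0$ is a homeomorphism of $[0,1]$. So $T=F\circ T_0\circ F^{-1}$ is continuous and preserves Lebesgue measure. Composition with $F$ preserves variation, so \eqref{eq:decayB} holds for $T$ and Lebesgue measure.

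By Lemma~\ref{lem:avoid} and Lemma~\ref{lem:density} applied to $\mu_0$, for almost every $x$ we have $|T^nx-x|/r_n\to\infty$ along $n\in\bigcup_iA_i$. The sum of $r_n$ over the remaining $n$ is finite. For each positive integer $K$, apply Theorem~\ref{thm:A}(1) to $T$, with radius $Kr_n$ at these times and radius $0$ at the others. This gives the same limit along the remaining times.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\subsection{The counting argument}

We use the classical lemma of G\'al and Koksma \cite{GK} in the following form.

\begin{lemma}\label{lem:GK}
Suppose that $\|\sum_{a<l\le b}Y_l\|_2^2\le C(b-a)$ for all integers $0\le a<b$. Then for every $\varepsilon>0$, almost everywhere $\sum_{l\le L}Y_l=O(L^{1/2}(\log L)^{3/2+\varepsilon})$.
\end{lemma}

\begin{proof}
Let $G_s$ be the sum of $(\sum_{l\in I}Y_l)^2$ over the dyadic intervals of integers $I\subset(0,2^s]$. Its mean is at most $C(s+1)2^s$. So almost everywhere $G_s\le s^{2+2\varepsilon}2^s$ for large $s$. If $2^{s-1}<L\le2^s$, then $(0,L]$ is a disjoint union of at most $s$ dyadic intervals. The Cauchy--Schwarz inequality finishes the proof.
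\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We keep the notation of Section~\ref{sec:decay}. The first step is to replace $\xi_n$ by functions which are exactly orthogonal when they come from distant blocks.

For $n\in\Delta_i$, apply tameness to the interval $J_n$ on each atom of $\cQ_i$. This gives a union $V_n$ of at most $t_{i+1}^3\exp_K(t_{i+1})$ intervals with
\[
\mu(V_n\triangle E_n)\le t_{i+1}^3e^{-t_i}.
\]
Let $\cG_i$ be the coarsest partition into intervals which refines $\cQ_i$ and in which every $V_n$ with $n<t_{i+1}$ is a union of atoms. These partitions are nested. Put $\kappa=2K+1$. By \eqref{eq:tower},
\[
\#\cG_i\le3t_{i+1}^4\exp_K(t_{i+1})\le3t_{i+\kappa}^5.
\]
Let $\cH_i$ be the common refinement of $\cQ_i$ and $\cG_{i-\kappa}$, where $\cG_l$ is trivial for $l<0$. It consists of at most $4t_{i+1}^5$ intervals. For $n\in\Delta_i$, define
\[
\zeta_n=\one_{V_n}-\EE(\one_{V_n}\mid\cH_i).
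\]
Then $|\zeta_n|\le1$, and $\zeta_n$ is $\cG_i$-measurable. Since $m_n$ is $\cH_i$-measurable, Lemma~\ref{lem:block}(1) gives
\begin{equation}\label{eq:close}
\|\zeta_n-\xi_n\|_1\le2\mu(V_n\triangle E_n)+\|\EE(\xi_n\mid\cH_i)\|_1\le2t_{i+1}^3e^{-t_i}+4t_{i+1}^5q(t_i).
\end{equation}
The right-hand side is negligible. In particular $\sum_n|\zeta_n-\xi_n|<\infty$ almost everywhere.

The second step is a variance estimate in which the terms are grouped according to the value of $\Phi_n(x)$. Fix $H$, and let $\chi_i$ be the indicator function of the union of the atoms of $\cQ_i$ that meet $\{D\le H\}$. For integers $0\le a<b$, put
\[
v_n=\chi_i\one_{\{a\le\Phi_n<b\}}\quad(n\in\Delta_i),\qquad Z_i=\sum_{n\in\Delta_i}v_n\zeta_n.
\]
The weights $v_n$ are $\cQ_i$-measurable. Hence $Z_i$ is $\cG_i$-measurable and $\EE(Z_i\mid\cH_i)=0$. It follows that $Z_i$ and $Z_{i'}$ are orthogonal whenever $|i-i'|\ge\kappa$.

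Apply Lemma~\ref{lem:block}(2) on each atom where $\chi_i=1$, with $A=\{n\in\Delta_i:v_n=1\}$. Together with \eqref{eq:close} this gives
\[
\|Z_i\|_2^2\le C_H\int\sum_{n\in\Delta_i}v_nm_n\dd\mu+\varepsilon_i,
\]
where $(\varepsilon_i)$ is negligible and does not depend on $a$ and $b$. Since $m_n\le1$, we have $\sum_nv_nm_n\le b-a+1$ everywhere. Splitting the indices into residue classes modulo $\kappa$, we obtain for every $I$
\begin{equation}\label{eq:variance}
\Bigl\|\sum_{i\le I}Z_i\Bigr\|_2^2\le\kappa\sum_i\|Z_i\|_2^2\le C'(b-a),
\end{equation}
with $C'$ independent of $a$, $b$ and $I$.

By \eqref{eq:conv} and \eqref{eq:close}, the series
\[
Y_l=\sum_i\sum_{n\in\Delta_i}\chi_i\one_{\{l-1\le\Phi_n<l\}}\,\zeta_n
\]
converge absolutely almost everywhere. By \eqref{eq:variance} and Fatou's lemma, they satisfy the hypothesis of Lemma~\ref{lem:GK}. On $\{D\le H\}$ every $\chi_i$ equals $1$, and $H$ is arbitrary. So for almost every $x$,
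\begin{equation}\label{eq:final}
\sum_{n:\,\Phi_n(x)<L}\xi_n(x)=O\bigl(L^{1/2}(\log L)^{3/2+\varepsilon}\bigr).
\end{equation}

If $\Phi_n(x)$ is bounded, the theorem follows from Theorem~\ref{thm:A}(1). Otherwise $\sum_{n:\,\Phi_n(x)<L}m_n(x)=L+O(1)$. Then \eqref{eq:final} shows that
\[
\mathcal{N}(L):=\#\{n:\Phi_n(x)<L,\ x\in E_n\}=L+O\bigl(L^{1/2}(\log L)^{3/2+\varepsilon}\bigr).
\]
If $L-1\le\Phi_N(x)<L$, the number of $n\le N$ with $x\in E_n$ lies between $\mathcal{N}(L-1)$ and $\mathcal{N}(L)$. Lemma~\ref{lem:discrete} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tame}}

(1) Let $h$ be the entropy of the partition, and order the intervals by decreasing measure. Then $\mu(Z_l)\le1/l$, so $\sum_{l>N}\mu(Z_l)\le h/\log N$. Take $N=\lceil\exp((h+1)ne^n)\rceil$. Outside a set of measure at most $nh/\log N\le e^{-n}$, every point lies in one of the sets
\[
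Z_{l_0}\cap T^{-1}Z_{l_1}\cap\dots\cap T^{-(n-1)}Z_{l_{n-1}},\qquad l_0,\dots,l_{n-1}\le N.
\]
Each of them is an interval on which $T^n$ is monotone, so it meets $T^{-n}I$ in an interval. Let $V$ be the union of these intersections. There are at most $N^n$ of them, which is at most $\exp_K(n)$ for a suitable fixed $K$.

(2) Suppose $|Tx-Ty|\le C|x-y|^\alpha$ with $C\ge1$ and $0<\alpha<1$. Then $|T^nx-T^ny|\le C'|x-y|^{\alpha^n}$, where $C'=C^{1/(1-\alpha)}$. Choose $r$ with $2c(2r)^s=e^{-n}$, and divide $[0,1]$ into equal intervals of length at most $(r/C')^{\alpha^{-n}}$. This requires $\exp(O(n\alpha^{-n}))$ intervals.

Let $V$ be the union of those which meet $T^{-n}I$. Then $V\supset T^{-n}I$, and $T^n$ maps $V\setminus T^{-n}I$ to within distance $r$ of the endpoints of $I$. By invariance, $\mu(V\setminus T^{-n}I)\le2c(2r)^s=e^{-n}$. \qed

\end{document}
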